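\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sn}[1]{\langle #1\rangle}

\title[Representation groups of dense near hexagons]{On the non-abelian representation groups of a dense near hexagon of odd prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sahoo and Sastry bounded the order of a non-abelian representation group of a dense near hexagon with three points on each line. We treat lines with $p+1$ points for all the remaining primes $p$, with no finiteness assumption. For each odd $p$, exactly eight dense near hexagons have a non-abelian representation. For six of them the group must be extraspecial, of order $p^{9}$, $p^{11}$, $p^{13}$, $p^{15}$, $p^{19}$ and $p^{21}$ respectively. For the other two the orders that occur are precisely the $p^{\beta}$ with $8\leq\beta\leq 11$ and $8\leq\beta\leq 15$ (Theorem \ref{main}).
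\end{abstract}

\maketitle

\section{Introduction}

Let $S=(P,L)$ be a partial linear space, not necessarily finite. It has \emph{order} $p$ if every line has $p+1$ points. Unless stated otherwise, $p$ is an odd prime. We write $d(x,y)$ for the distance in the collinearity graph, $x\sim y$ if $d(x,y)=1$, $\Gamma_i(x)$ for the set of points at distance $i$ from $x$, and $x^\perp=\{x\}\cup\Gamma_1(x)$. Two points are \emph{opposite} if their distance is the diameter of $S$. A \emph{subspace} is a set of points containing each line that it meets twice. A \emph{geometric hyperplane} is a proper subspace meeting all lines.

An \emph{embedding} of $S$ in an $\F_p$-vector space $V$ is an injective map from $P$ to $PG(V)$ which takes lines onto lines and whose image spans $V$. We use the same letter for a point and a vector representing it, and $\sn{X}$ for the span of $X$. An embedding is \emph{symplectic} if $V$ has an alternating bilinear form $f$ such that $f(x,y)\neq0$ exactly when $x$ and $y$ are opposite.

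\subsection{Representations}

\begin{definition}[\cite{I}, see also \cite{IPS,SS1}]
A representation $(R,\psi)$ of a partial linear space of order $p$ is a map $\psi:x\mapsto R_x$ from $P$ to the subgroups of order $p$ of a group $R$ such that
\begin{enumerate}
\item[$(i)$] the subgroups $R_x$ generate $R$;
\item[$(ii)$] for each line $l$, the $R_x$ with $x\in l$ are the $p+1$ subgroups of order $p$ of an elementary abelian group of order $p^2$.
\end{enumerate}
\end{definition}

The representation is \emph{faithful} if $\psi$ is injective, and \emph{non-abelian} if $R$ is not abelian.

\subsection{Dense near hexagons}

A \emph{near hexagon} is a partial linear space of diameter 3 in which every line has a unique point nearest to any given point. A \emph{quad} is a convex subspace which is a generalized quadrangle (GQ). A near hexagon of order $p$ is \emph{dense} if any two points $x,y$ at distance 2 lie in a quad $Q(x,y)$. A $(p,t)$-GQ is a GQ of order $p$ with $t+1\geq 2$ lines on each point; $t$ may be infinite.

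\begin{theorem}[\cite{SY,BW}, see also \cite{D3}]\label{basic}
Let $S$ be a dense near hexagon of order $p$.
\begin{enumerate}
\item[$(i)$] All points lie on the same number $t+1$ of lines, and on more than one quad. Two intersecting lines lie in a unique quad. Each quad $Q$ is a $(p,t_Q)$-GQ for some $t_Q$.
\item[$(ii)$] Let $x$ be a point outside a quad $Q$. Either $x$ is collinear with a unique point $c\in Q$, and $d(x,y)=1+d(c,y)$ for all $y\in Q$; or $d(x,Q)=2$, and $O_x=\Gamma_2(x)\cap Q$ is an ovoid of $Q$.
\item[$(iii)$] In $S$, and in any GQ of order $p$, the points opposite a given point induce a connected graph. So the remaining points form a maximal subspace.
\end{enumerate}
\end{theorem}

In the first case of $(ii)$ we call $c$ the \emph{foot} of $x$, and in the second we call $x$ \emph{ovoidal} with respect to $Q$. A quad without ovoidal points is \emph{big}.

\subsection{Eight near hexagons}\label{eight}

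We write $W(p)$ for the symplectic GQ in $PG(3,p)$, and $Q(3,p)$, $Q(4,p)$, $Q(5,p)$ for the GQs given by the non-singular quadrics of Witt index 2. The last three have $t=1,p,p^2$, and $Q(3,p)$ is the \emph{grid}. Neither $W(p)$ nor $Q(5,p)$ has an ovoid (\cite{PT}, 3.4.1). Let $\LL$ be a line with $p+1$ points. Each near hexagon in the following table has a natural embedding in a space $V(S)$. The last column refers to Theorem \ref{main}.
\[
\begin{array}{|r|c|c|c|}\hline
 & S & \dim V(S) & \beta\\ \hline
(i) & Q(3,p)\times\LL & 8 & 9\\ \hline
(ii) & Q(4,p)\times\LL & 10 & 11\\ \hline
(iii) & Q(5,p)\times\LL & 12 & 13\\ \hline
(iv) & DW(5,p) & 14 & 15\\ \hline
(v) & Q(5,p)\otimes Q(5,p) & 18 & 19\\ \hline
(vi) & DH(5,p^2) & 20 & 21\\ \hline
(vii) & W(p)\times\LL & 8 & 8,\dots,11\\ \hline
(viii) & DQ(6,p) & 8 & 8,\dots,15\\ \hline
\end{array}
\]

For a direct product $Q\times\LL$ we take $V(S)=\sn Q\otimes\F_p^2$. If $Q$ is a quadric, the tensor product of its bilinear form with the determinant on $\F_p^2$ makes this embedding symplectic.

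The near hexagons $(iv)$, $(vi)$ and $(viii)$ are the finite thick dual polar spaces of rank 3 and order $p$. Their quads are $Q(4,p)$, $Q(5,p)$ and $W(p)$ respectively. For $(iv)$ and $(vi)$ we take the Grassmann embedding, which is symplectic with respect to a non-degenerate form, and for $(viii)$ the spin embedding. In these three cases $S$ is generated by $\dim V(S)$ points (\cite{C1,C2,BB,CS}). A dense near hexagon all of whose quads are big is a dual polar space (\cite{Ca,BW}). If it is finite and of order $p$, it is therefore a product $Q\times\LL$ or one of these three.

To describe $(v)$, let $F=\F_{p^2}$ and let $h$ be a non-degenerate Hermitian form on $F^3$. The $\F_p$-quadratic form $h(a,a)$ defines a $Q(5,p)$. The points of $(v)$ are the subspaces $\F_p(a\otimes b)$ of $V(S)=F^3\otimes_F F^3$, where $a$ and $b$ are non-zero and isotropic. Fixing $a$ or $b$ gives a copy of $Q(5,p)$, and the lines of $(v)$ are the lines of these copies. This is one of the glued near hexagons of De Bruyn \cite{D1}. The symbol $\otimes$ in the table refers to this particular glueing.

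\subsection{Groups of class two}\label{baer}

A group $G$ of class at most 2 which is generated by elements of order $p$ has exponent $p$. By Baer's correspondence, $a+b=ab[a,b]^{-1/2}$ makes $G$ an $\F_p$-vector space on which the commutator is alternating and bilinear. We have $aba=2a+b$, and $a+b=ab$ for commuting elements.

Conversely, let $S$ be embedded in a finite space $V$, and let $\mathcal A\neq0$ be a space of alternating forms on $V$ which vanish on every line of $S$. Evaluation defines $[u,v]\in\mathcal A^*$ for $u,v\in V$. The product
\[
(u,z)(v,z')=(u+v,\;z+z'+\tfrac12[u,v])
\]
makes $V\oplus\mathcal A^*$ a group $G(\mathcal A)$ with commutator subgroup $\mathcal A^*$, and the points of $S$ give a non-abelian representation in it. The extraspecial group of order $p^{1+2m}$ and exponent $p$ is denoted by $p_+^{1+2m}$.

\subsection{The main result}

For $p=2$, Sahoo and Sastry (\cite{SS2}, Theorem 1.6) showed that a non-abelian representation group of a dense near hexagon is a finite group of exponent 4. They bounded its order below and above in terms of the dimensions of two embeddings, and showed that it is extraspecial at the lower bound. Examples were constructed in \cite{PS,DSS}, and the structure theory was carried over to polarized representations of near-polar spaces in \cite{DS}. These papers all concern lines with three points. For odd $p$, the closest earlier result known to us is about polar spaces: a finite one of order $p$ has a non-abelian representation only if it is symplectic \cite{SS1}.

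We extend the theorem of \cite{SS2} to all other primes. Exact values replace the bounds, and the existence question is settled as well.

\begin{theorem}\label{main}
Let $p$ be an odd prime and let $S$ be a dense near hexagon of order $p$, not assumed to be finite. Then $S$ has a non-abelian representation if and only if it is one of the near hexagons $(i)$ to $(viii)$. For every non-abelian representation $(R,\psi)$ of $S$ the following hold.
\begin{enumerate}
\item[$(a)$] The representation is faithful, and $R$ is a finite group of class $2$ and exponent $p$.
\item[$(b)$] In the cases $(i)$ to $(vi)$, $R\cong p_+^{1+\dim V(S)}$.
\item[$(c)$] In the cases $(vii)$ and $(viii)$, $|R|=p^\beta$ with $8\leq\beta\leq11$ and $8\leq\beta\leq15$ respectively. All these values occur.
\end{enumerate}
\end{theorem}

The proof in \cite{SS2} goes through the list of the eleven dense near hexagons of order 2 found in \cite{BCHW}. We have no such list for odd $p$; even for $p=3$, the classification in \cite{D2} leaves four cases open. Its place is taken by the following result.

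\begin{theorem}\label{class}
The dense near hexagons of odd prime order which have a symplectic embedding are precisely the near hexagons $(i)$ to $(vi)$.
\end{theorem}

Section 2 collects general facts, and Section 3 deals with quadrangles. Symplectic embeddings are studied in Section 4. Theorems \ref{class} and \ref{main} are proved in Sections 5 and 6.

\section{Elementary Properties}

Let $S=(P,L)$ be a dense near hexagon of order $p$.

\begin{lemma}\label{quads}
Let $Q$ and $B$ be quads.
\begin{enumerate}
\item[$(i)$] If $B\cap Q=\{c\}$, all points of $B\setminus c^\perp$ are ovoidal with respect to $Q$.
\item[$(ii)$] If $x$ is ovoidal and $c\in O_x$, then $Q(x,c)\cap Q=\{c\}$. The quads $Q(x,c)$, $c\in O_x$, meet pairwise only in $x$. A line through $x$ lies in one of them if and only if it has a point which is not ovoidal.
\item[$(iii)$] $Q$ is big if and only if no quad meets it in a single point.
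\item[$(iv)$] If $Q$ is big and disjoint from $B$, the projection taking each point to its foot is an isomorphism from $B$ onto a subquadrangle of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
A foot of $x\in B\setminus c^\perp$ would lie on a shortest path from $x$ to $c$, hence in $B\cap Q$. This gives $(i)$.

In $(ii)$, the quad $Q(x,c)$ contains no line of $Q$, since $x$ would have a neighbour on it. A line through $x$ lies in $Q(x,c)$ exactly when it contains a neighbour of $c$. By Theorem \ref{basic}$(ii)$, collinear points have equal or collinear feet, so this happens for at most one $c\in O_x$. Now $(ii)$ and $(iii)$ follow.

In $(iv)$, a common foot of two points of $B$ would lie in $B$. So the projection is injective and takes lines onto lines. Two intersecting lines have distinct images, so non-collinearity is also preserved.
\end{proof}

Suppose that $t$ is finite. For $x\in P$ define $k$ by $k+t=\sum_{B\ni x}t_B$, where $B$ runs over quads. Counting pairs of lines through $x$ gives
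\begin{equation}\label{k}
k=\binom t2-\sum_{B\ni x}\binom{t_B}2 .
\end{equation}
Put $D=p^2+pt+k$. We use the real matrix $E$ with entries $(-1/p)^{d(x,y)}$, a standard tool for near polygons (compare \cite{BW,BCHW}).

\begin{lemma}\label{count}
Let $t$ be finite.
\begin{enumerate}
\item[$(i)$] $|P|=(p+1)(1+pt+p^2k)$. In particular, $k$ does not depend on $x$.
\item[$(ii)$] For a point $c$ of a quad $Q$, the sum of the $t_B$ over the quads $B$ with $B\cap Q=\{c\}$ is $\delta_Q=k-t_Q(t-t_Q)$.
\item[$(iii)$] Let $\gamma=1+(t+1)/p+(k+t)/p^2+k/p^3$. Then $E/\gamma$ is the orthogonal projection onto the space of functions on $P$ with sum zero on every line.
\item[$(iv)$] $D$ divides $p^3(p^2-1)(p^2+pt+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
The columns of $E$ have sum zero on every line. Any function $\phi$ with this property has sum zero on $P$ and on every quad. Since $|\Gamma_1(x)|=p(t+1)$ and $|\Gamma_2(x)|=p^2(k+t)$, summing a column gives $|\Gamma_3(x)|=p^3k$, and $(i)$ follows. The quads meeting $Q$ in a line through $c$ contribute $(t_Q+1)(t-t_Q)$ to $k+t$, which gives $(ii)$.

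The sum of $\phi$ over $B\setminus x^\perp$ is $t_B\phi(x)$ for $x\in B$. Hence its sums over $\Gamma_1(x)$, $\Gamma_2(x)$, $\Gamma_3(x)$ are $-(t+1)\phi(x)$, $(k+t)\phi(x)$, $-k\phi(x)$. So $E\phi=\gamma\phi$, proving $(iii)$. As $\gamma=(p+1)D/p^3$, the rank of $E$ is
\[
|P|/\gamma=p^5-p^3(p^2-1)(p^2+pt+1)/D. \qedhere
\]
\end{proof}

\begin{lemma}\label{model}
The geometry $(v)$ is a dense near hexagon, and its natural embedding is symplectic.
\end{lemma}

\begin{proof}[\bf Proof]
Take $0\neq\kappa\in F$ of trace zero. The form $f=\Tr(\kappa\, h\otimes h)$ is alternating and vanishes on each of the defining copies of $Q(5,p)$. Let $x=a\otimes b$, and let $Q$ be the copy with second factor $b'\notin Fb$. Then $h(b,b')\neq0$, and we scale $b'$ so that $h(b,b')=\kappa^{-1}$. The only neighbour of $x$ in $Q$ is $c=a\otimes b'$, and $f(x,a'\otimes b')=\Tr h(a,a')$ vanishes exactly when $a'\otimes b'\in c^\perp$. The same holds with the factors exchanged. Consequently $f$ vanishes on all pairs at distance at most 2, and $d(x,y)=1+d(c,y)$ for $y\in Q$. This proves the near hexagon axiom and the assertion about $f$. Two points at distance 2 lie in one of the copies or have a common neighbour for each order of the factors. In either case they have two common neighbours, so they lie in a quad (\cite{SY}, Proposition 2.5).
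\end{proof}

In the rest of this section, $T$ is $S$ or a GQ of order $p$. The argument below is essentially that of \cite{SS1}, Theorem 2.9. We need it for two families of subgroups, and without finiteness.

\begin{lemma}\label{comm}
Let $(A_x)$ and $(B_x)$ be families of subgroups of a group, each a homomorphic image of a representation of $T$. Suppose that $[A_x,B_y]=1$ whenever $x,y$ are not opposite. Then the set $\{[a,b]:a\in A_x,\ b\in B_y\}$ is the same for all opposite pairs $(x,y)$. For any point $w$, there is such a pair with neither $x$ nor $y$ opposite $w$.
\end{lemma}

\begin{proof}[\bf Proof]
Given a point $w$ on a line $l$, some point $y$ is opposite all points of $l$ except $w$. If $T=S$, take $y$ at distance 2 from $w$ in a quad meeting $l$ only in $w$. If $T$ is a GQ, take $y\sim w$ outside $l$. This proves the last assertion. It also shows that two collinear points have a common opposite. By Theorem \ref{basic}$(iii)$, any two opposite pairs are therefore joined by a sequence of opposite pairs in which one member at a time is replaced by a neighbour.

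Let $y\sim y'$ be opposite $x$, and let $z$ be the point of their line nearest to $x$. An element of $B_{y'}$ has the form $cb$ with $c\in B_z$ and $b\in B_y$, and $[a,cb]=[a,b]$ for $a\in A_x$. The lemma follows by symmetry.
\end{proof}

\begin{proposition}\label{symp}
Let $(A_x)$ be a homomorphic image of a representation of $T$, generating a non-abelian group $G$. Suppose that $[A_x,A_y]=1$ whenever $x,y$ are not opposite. Then $G'$ is central of order $p$, the exponent of $G$ is $p$, and the $A_x$ give a symplectic embedding of $T$ in $G/Z(G)$.
\end{proposition}

\begin{proof}[\bf Proof]
By Lemma \ref{comm}, the commutators of the generators centralize every $A_w$, and they are the powers of a single $[a,b]$. So $G'$ is central of order $p$. The commutator is an alternating form on $G/Z(G)$ which is non-zero exactly on opposite pairs. For injectivity we need, for $x\neq x'$, a point opposite just one of them. This was found above for $x\sim x'$, and is clear for opposite points. In the remaining case take a neighbour of $x'$ outside $Q(x,x')$.
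\end{proof}

\section{Representations of $(p,t)$-GQs}

By the theorem of Buekenhout and Lef\`evre (\cite{BL}; \cite{PT}, 4.4.8), a finite GQ embedded over $\F_p$ is $W(p)$, $Q(3,p)$, $Q(4,p)$ or $Q(5,p)$, in its natural embedding. Finiteness is automatic. Indeed, a finite-dimensional subspace containing a quadrangle meets an embedded GQ in a finite subquadrangle, and the theorem bounds the size of the latter.

Let $Q$ be a quadric with bilinear form $(\ ,\ )$. A \emph{frame} is a quadruple $(x,y,y',w)$ of vectors such that $x\sim y\sim w\sim y'\sim x$ is a quadrangle and $(x,w)=-(y,y')$. All the vectors $x+\alpha y+\alpha'y'+\alpha\alpha'w$ then represent points of a grid. Two non-collinear neighbours $y,y'$ of $x$ can always be completed to a frame.

\begin{lemma}\label{grid}
An alternating form which vanishes on all lines of an embedded grid vanishes on its span.
\end{lemma}

\begin{proof}[\bf Proof]
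For a frame we have $f(x+y,y'+w)=f(x+y',y+w)=0$. So $f(x,w)\pm f(y,y')=0$, and both terms vanish.
\end{proof}

Thus $W(p)$ has no proper subquadrangle of order $p$. As it has no ovoid, its geometric hyperplanes are the sets $x^\perp$ (\cite{PT}, 2.3.1). It also follows from the list above that each of the four GQs is generated by any spanning set of points containing a quadrangle.

For finite GQs the next result is contained in \cite{SS1}.

\begin{proposition}\label{gq}
If a GQ of order $p$ has a non-abelian representation group $G$, then it is $W(p)$, and $G'$ is central of order $p$ and equals $[R_x,R_y]$ for all opposite $x,y$.
\end{proposition}

\begin{proof}[\bf Proof]
Proposition \ref{symp} applies, and Lemma \ref{grid} excludes the quadrics.
\end{proof}

\begin{lemma}\label{linear}
Let $\varphi$ map the points of $W(p)$ onto a spanning subset of $PG(U)$, taking each line bijectively onto a line. Then $\varphi$ is induced by a linear isomorphism $\F_p^4\to U$.
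\end{lemma}

\begin{proof}[\bf Proof]
A non-zero $\lambda\in U^*$ vanishes on a geometric hyperplane $a(\lambda)^\perp$. This is a maximal subspace, so its image spans $\ker\lambda$. Hence $a:PG(U^*)\to PG(3,p)$ is injective. If $\lambda''\in\sn{\lambda,\lambda'}$, then $a(\lambda'')^\perp\supseteq a(\lambda)^\perp\cap a(\lambda')^\perp$. So $a$ takes projective lines onto projective lines. Its image is a projective subspace perpendicular to no point, hence is $PG(3,p)$. Thus $a$ is a collineation, and it is linear because $p$ is prime. Dualizing gives the lemma.
\end{proof}

\section{Initial Results}

In Sections 4 and 5, $S$ is a dense near hexagon of order $p$ with a symplectic embedding in $(V,f)$.

Fix vectors $c,z$ spanning a line $l$, and let $\Omega$ be the set of quads containing $l$. In each $u\in\Omega$ choose a line disjoint from $l$, and on it vectors $e_u\sim c$ and $e'_u\sim z$ such that $e_u+e'_u\sim c+z$. Define
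\[
b(u,v)=f(e_u,e'_v)\qquad(u,v\in\Omega).
\]

\begin{lemma}\label{b}
\begin{enumerate}
\item[$(i)$] The function $b$ is symmetric, and $b(u,v)=0$ if and only if $u=v$. Other choices multiply $b(u,v)$ by $\lambda_u\lambda_v$ for some non-zero scalars $\lambda_u$.
\item[$(ii)$] No quad of $S$ is isomorphic to $W(p)$. So all quads are quadrics.
\item[$(iii)$] We have $c+e_u\sim z+e'_u$. If $u\neq v$ and $(z,e'_u,e'_v+\alpha z,w)$ is a frame, then $f(c,w)=-b(u,v)$. If $(c,e_u,e_v,w_0)$ is a frame, then $f(w_0,z)=-b(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
$(i)$ The three values $f(e_u,e_v)$, $f(e'_u,e'_v)$ and $f(e_u+e'_u,e_v+e'_v)$ vanish, which gives symmetry. For $u\neq v$ the foot of $e'_v$ in $u$ is $z$, so $d(e_u,e'_v)=3$. All the $f(\cdot,e'_v)$ vanish on the hyperplane $\sn{u\cap z^\perp}$ of $\sn u$. So a new choice in $u$ multiplies the row $b(u,\cdot)$ by a scalar.

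$(ii)$ Suppose that such a quad meets $l$ only in $c$. Three of its lines through $c$ determine three members $u$ of $\Omega$, and we may take the $e_u$ on these lines. They are linearly dependent modulo $c$, so the corresponding $3\times3$ submatrix of $b$ is singular. But its determinant is twice a product of non-zero entries.

$(iii)$ In the quadric $u$ we have $(c+e_u,z+e'_u)=(c+z,e_u+e'_u)=0$. Put $y'=e'_v+\alpha z$. Both $c+e_u$ and $z+e'_u+y'+w$ are collinear with $z+e'_u$. Omitting the terms given by points at distance at most 2, we obtain
\[
0=f(c+e_u,\;z+e'_u+y'+w)=f(c,w)+b(u,v).
\]
Exchanging $c$ and $z$ replaces $b$ by $-b$ and gives the last formula.
\end{proof}

For a quad $Q$ with bilinear form $(\ ,\ )$, define a linear map $\rho:V\to\sn Q$ and a quadratic form $N$ on $V$ by
\[
(a,\rho y)=f(a,y)\quad(a\in\sn Q),\qquad N(y)=(\rho y,\rho y).
\]
If $y\in Q$ then $\rho y=0$. If $y$ has a foot, then $\rho y$ represents the foot. If $y$ is ovoidal, then $\rho y$ is the pole of the hyperplane cutting out $O_y$. Thus a point $y$ is ovoidal exactly when $N(y)\neq0$.

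\begin{lemma}\label{rosette}
Let $B$ be a quad with $B\cap Q=\{c\}$. As $x$ runs over $B\setminus c^\perp$, the square class of $N(x)$ is constant, and $O_x$ runs over $p$ ovoids, each taken $pt_B$ times. Every point of $Q\setminus c^\perp$ lies on exactly one of these ovoids.
\end{lemma}

\begin{proof}[\bf Proof]
The map $\rho$ takes the hyperplane $\sn{B\cap c^\perp}$ of $\sn B$ onto $\sn c$. So $\rho\sn B=\sn{c,g}$, with $g$ non-singular and perpendicular to $c$. Each line of $B$ not through $c$ is mapped bijectively onto this projective line. Hence the $p^2t_B$ points of $B\setminus c^\perp$ are evenly distributed over the $p$ poles $g+\alpha c$, and the assertions follow.
\end{proof}

\section{Proof of Theorem \ref{class}}

The near hexagons $(i)$ to $(vi)$ have symplectic embeddings, by Subsection \ref{eight} and Lemma \ref{model}. For the converse, note first that if $Q$ is big, then a line meeting $Q$ in one point lies in exactly $t_Q+1$ quads. Since every $t_B$ is $1$, $p$ or $p^2$,
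\begin{equation}\label{even}
\text{if $S$ has a big quad, then $t$ is finite and even.}
\end{equation}
If all quads are big, Subsection \ref{eight} and Lemma \ref{b}$(ii)$ show that $S$ is one of $(i)$ to $(iv)$ or $(vi)$. We must prove that otherwise $S$ is $(v)$.

\subsection{Quads isomorphic to $Q(4,p)$}

\begin{proposition}\label{q4}
Every quad isomorphic to $Q(4,p)$ is big.
\end{proposition}

Throughout this subsection we suppose that $Q\cong Q(4,p)$ is not big, and we put $\delta=\delta_Q$ once $t$ is known to be finite.

\begin{lemma}\label{three}
Every line through an ovoidal point $x$ lies in a quad $Q(x,c)$ with $c\in O_x$. Moreover $p=3$, $t$ is odd, $19\leq t\leq39$, and $3$ divides $\delta$.
\end{lemma}

\begin{proof}[\bf Proof]
The ovoids $O_x$ are elliptic quadrics with $p^2+1$ points, and two distinct ones meet in $1$ or $p+1$ points. If $x\sim y$ are ovoidal and $c\in O_x\cap O_y$, the line $xy$ contains a neighbour of $c$. With Lemma \ref{quads} this gives the first assertion. The quads $Q(x,c)$ are not big, so they are grids or copies of $Q(4,p)$. Hence
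\[
t+1=2(p^2+1)+(p-1)j\quad\text{for some }0\leq j\leq p^2+1 .
\]
Modulo $p-1$ we get $t\equiv3$, then $2k\equiv 6$ by \eqref{k}, and so $2\delta\equiv2$.

By Lemmas \ref{count}$(ii)$ and \ref{rosette}, a point of $Q$ lies in $O_x$ for $p^2\delta$ points $x$, and two non-collinear points do so for $p\delta$ points $x$. There are thus $(p+1)p^2\delta$ ovoidal points. Fix one of the ovoids, $O$, and put $i_x=|O\cap O_x|$. Then $\sum i_x=(p^2+1)p^2\delta$ and $\sum i_x(i_x-1)=(p^2+1)p^3\delta$. Therefore
\[
\sum_x(i_x-1)(i_x-p-1)=2p^3\delta .
\]
The left side is $\mu p^3(p-1)$, where $\mu$ is the number of $x$ with $O_x=O$. So $p-1$ divides $2\delta$, which forces $p=3$ and $\mu=\delta$. Finally, $p$ divides $\mu$ by Lemma \ref{rosette}.
\end{proof}

By \eqref{even}, no quad is big, so every quad is a grid or a $Q(4,3)$. If a point lies on $n$ quads $Q(4,3)$, then $k=\binom t2-3n$; so $n$ is constant. Fix a point $c$. Among the lines through $c$, let $l$ lie in the least number $r$ of quads $Q(4,3)$. We use the notation $\Omega$, $b$ for this line. Note that $|\Omega|=t-2r$.

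\begin{lemma}\label{table}
We have $|\Omega|\geq13$, $n>12$ and $n>(t-1)/3+3r$.
\end{lemma}

\begin{proof}[\bf Proof]
As $3$ divides $\delta$, it divides $k$ and $D=\delta+6t$, and $t\equiv0,1\pmod3$. Counting the pairs formed by an ovoidal point and a line through it gives
\[
36\,\delta(t+1)=9\sum_{a\in Q}\ \sum_{B\cap Q=\{a\}}t_B(t_B+1).
\]
The inner sum counts ordered pairs of lines through $a$ whose quad meets $Q$ only in $a$. There are $t-3$ choices for the first line, and between $t-12$ and $t-4$ for the second. Since $|Q|=40$,
\[
10(t-3)(t-12)\leq\delta(t+1)\leq10(t-3)(t-4).
\]
By Lemma \ref{count}$(iv)$, $D$ divides $216(3t+10)$. The following possibilities remain.
\[
\begin{array}{|c|c|c|c|c|}\hline
t&3t+10&\text{range of }D&D&n\\ \hline
19&67&[170,234]&201,\ 216&12,\ 7\\
21&73&[200,265]&216,\ 219&22,\ 21\\
25&85&[260,327]&270,\ 306&38,\ 26\\
27&91&[291,359]&312,\ 351&43,\ 30\\
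31&103&[353,422]&-&-\\
33&109&[384,453]&-&-\\
37&121&[446,517]&-&-\\
39&127&[477,549]&-&-\\ \hline
\end{array}
\]
For $t=19$ we have $|P|=5092$ or $5632$, and the number $|P|n/40$ of quads $Q(4,3)$ is not an integer. For $t=21,25,27$, the inequality $r\leq4n/(t+1)$ gives $r\leq4,5,6$ respectively. The lemma follows.
\end{proof}

Each of the $n-r$ quads $Q(4,3)$ through $c$ which do not contain $l$ meets four members of $\Omega$ in a line. Call such a subset of $\Omega$ a \emph{conic}. The \emph{sign} of a triple $\{u,v,w\}\subseteq\Omega$ is $b(u,v)b(v,w)b(w,u)=\pm1$. It does not depend on the choices defining $b$.

Now let $Q$ be one of these quads and let $C$ be its conic. Choose $e_\omega\in Q$ for $\omega\in C$, and scale the form of $Q$ so that $\rho z=c$. For $u\in\Omega$ let $g_u$ be the image of $\rho e'_u$ in $\sn{Q\cap c^\perp}/\sn c$. For $\omega\in C$, the feet of $e'_\omega$ and $z+e'_\omega$ are $e_\omega$ and $c+e_\omega$. Hence $\rho e'_\omega=e_\omega$ and
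\begin{equation}\label{bg}
b(\omega,u)=(g_\omega,g_u)\qquad(\omega\in C,\ u\in\Omega).
\end{equation}
Choose coordinates in this 3-dimensional space so that its form is $\sigma$ times the dot product, where $\sigma=\pm1$. Put $s(C)=-\sigma$. The \emph{weight} of a vector is the number of its non-zero coordinates. The $g_\omega$ are singular, so after changes of sign they are
\[
(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1).
\]
For $u\notin C$, $g_u$ is perpendicular to none of these, so it has weight 1. Changing signs, we obtain a partition of $\Omega\setminus C$ into three \emph{classes} $K_1,K_2,K_3$, where $g_u$ is the $a$-th basis vector for $u\in K_a$.

\begin{lemma}\label{sign}
\begin{enumerate}
\item[$(i)$] $\sum_{\omega\in C}b(\omega,\cdot)=0$, and $b(\omega,\omega')=s(C)$ for distinct $\omega,\omega'\in C$.
\item[$(ii)$] $b(u,v)=s(C)$ for distinct $u,v\in K_a$.
\item[$(iii)$] For each $\omega\in C$ we can write $C=\{\omega,\omega_1,\omega_2,\omega_3\}$ so that, for $a=1,2,3$, all triples in $K_a\cup\{\omega,\omega_a\}$ have sign $s(C)$.
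\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
Part $(i)$ follows from \eqref{bg}. For $(ii)$, put $g=\rho e'_u$ and choose $y'=e'_v+\alpha z$ with $\rho y'=g$. Complete $z,e'_u,y'$ to a frame by $w$. By Lemma \ref{three}, the line joining $e'_u$ to $w$ has a point whose foot is perpendicular to $g$. So $\rho w=\kappa g+g'$ with $g'$ singular and perpendicular to $g$. By Lemma \ref{b}$(iii)$, $(c,g')=f(c,w)=-b(u,v)$. Choose $\tau=\pm1$ with $\kappa+2\tau\neq0$. Then, in $\F_3$,
\[
N(z+\tau e'_u+\tau y'+w)=(\kappa+2\tau)^2\sigma+2(c,g')=\sigma+b(u,v).
\]
The poles of all elliptic hyperplanes have the same norm $(g,g)=\sigma$. So $N$ takes only the values $0$ and $\sigma$ on points of $S$, and $b(u,v)=-\sigma$.

For $(iii)$, let $\omega_a$ be the member of $C$ whose vector agrees with $g_\omega$ in just the $a$-th coordinate. Then $b(\omega,u)=b(\omega_a,u)$ is constant for $u\in K_a$, and $(i)$ and $(ii)$ give the result.
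\end{proof}

Put $\tilde b(u,v)=b(u,v)-(g_u,g_v)$ and $s=s(C)$. The row $\tilde b(u,\cdot)$ is zero for $u\in C$. For $u,v\notin C$ we have $\tilde b(u,v)\neq0$; the value is $s$ if $u=v$, and $-s$ if $u,v$ are distinct members of one class. For $u,v\notin C$ write $u\approx v$ if their rows are proportional. Call a class \emph{large} if it has at least three members. The values just given show that distinct members of a large class are inequivalent.

\begin{lemma}\label{conic}
A conic $C'$ which meets a large class consists of one member of $C$ and one member of each class. The last three are equivalent, and they determine $C'$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $u\in C'\cap K_a$ with $K_a$ large. By Lemma \ref{sign}$(iii)$, $u$ lies in a 5-set all of whose triples have sign $s$. Apply the same statement to $C'$ and its member $u$. Two of the four other elements fall into the same one of the three parts, so $s(C')=s$. By Lemma \ref{sign}$(i)$ for $C'$, there are signs $\xi_v$, $v\in C'$, with $\sum\xi_vb(v,\cdot)=0$ and $\xi_v\xi_wb(v,w)=s$ for $v\neq w$. By \eqref{bg},
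\[
\sum_{v\in C'}\xi_vg_v=0,\qquad\sum_{v\in C'}\xi_v\tilde b(v,\cdot)=0 .
\]
If $|C\cap C'|=3$, the row of $u$ is zero, which is false. Suppose that $C\cap C'=\{\omega,\omega'\}$. The vectors $\xi_\omega g_\omega$ and $\xi_{\omega'}g_{\omega'}$ have dot product $-1$, so their sum has weight 1. The fourth member of $C'$ then lies in $K_a$ and is equivalent to $u$, a contradiction. Suppose that $C\cap C'$ is empty. The signs $\xi_v$ agree on $C'\cap K_a$ by Lemma \ref{sign}$(ii)$. So this set has three members, and the fourth vector $g_v$ is zero, again a contradiction.

Thus $|C\cap C'|=1$. Three vectors of weight 1 add up to a vector of weight 3, so there is one from each class. The three corresponding functions $\xi_v\tilde b(v,\cdot)$ take values $\pm1$ on $\Omega\setminus C$ and have sum zero in $\F_3$, so they are equal. This determines their $\xi_v$ up to a common sign, and hence the member of $C\cap C'$.
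\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{q4}]
Suppose that some class is not large. By Lemma \ref{conic}, at most two members of each class lie on conics. As $|\Omega|>10$, some $u\in\Omega$ lies on no conic. A line of $u$ through $c$, other than $l$, lies in no $Q(4,3)$ except possibly $u$. So $r\leq1$ by the choice of $l$. The $n-r$ quads that give conics then use at most $12$ lines through $c$. Each of them accounts for six pairs of lines, so $n\leq1+66/6=12$. This contradicts Lemma \ref{table}.

So all classes are large. Assign to each conic $C'\neq C$ the triple $C'\setminus C$, which is a full equivalence class, and to $C$ any three of its members. These triples are disjoint, and there are at most $1+(|\Omega|-4)/3$ of them. A conic containing $u$ and $v$ arises from at most $t_ut_v$ quads. If $j=0,1,2,3$ members of its triple are copies of $Q(4,3)$, it therefore arises from at most $1,1,3,9$ quads, and so from at most $1+8j/3$. Hence
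\[
n-r\leq1+\frac{t-2r-4}3+\frac{8r}3=\frac{t-1}3+2r,
\]
which again contradicts Lemma \ref{table}.
\end{proof}

\subsection{Near hexagons all of whose quads are grids}

\begin{proposition}\label{grids}
If all quads are grids, then they are all big.
\end{proposition}

Suppose not. Then $t\geq3$ and no quad is big. For a quad $Q$ let $\varepsilon(x)\in\{0,1,-1\}$ be the quadratic character of $N(x)$, regarded as a real function on $P$. Its support is the set of ovoidal points. If $B\cap Q=\{c\}$, it has a constant value $\varepsilon(B)$ on $B\setminus c^\perp$.

Let $x$ be ovoidal. Exactly $2(p+1)$ lines through $x$ lie in the quads $Q(x,c)$. Each has one point which is not ovoidal, and the sum of $\varepsilon$ on it is $p\,\varepsilon(x)$. We call the other lines through $x$ \emph{fans}. On a fan, $N$ is an anisotropic binary form, so the sum of $\varepsilon$ is zero.

\begin{lemma}
The number $t$ is finite.
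\end{lemma}

\begin{proof}[\bf Proof]
Suppose not, and use the notation of Lemma \ref{b} for an arbitrary line $l$. Let $1,2,i,j$ be distinct members of $\Omega$, and write $b_{ij}=b(i,j)$. Let $Q$ and $Q'$ be the quads with frames $(c,e_1,e_2,w_0)$ and $(z,e'_i,e'_j,w)$. The form $N$ of $Q$ is proportional to
\[
f(c,y)f(w_0,y)-f(e_1,y)f(e_2,y).
\]
Evaluate this at the points $y=w+\alpha e'_i+\alpha'e'_j+\alpha\alpha'z$ of $Q'\setminus z^\perp$. By Lemma \ref{b}$(iii)$ we get a polynomial of degree 2 in $\alpha,\alpha'$ with quadratic part
\[
b_{12}b_{ij}\,\alpha\alpha'-(b_{1i}\alpha+b_{1j}\alpha')(b_{2i}\alpha+b_{2j}\alpha').
\]
With $X=b_{12}b_{ij}$, $Y=b_{1i}b_{2j}$ and $Z=b_{1j}b_{2i}$, its discriminant is
\[
\Delta=X^2+Y^2+Z^2-2XY-2XZ-2YZ .
\]
A non-degenerate binary form takes all values in $\F_p$. So if $\Delta\neq0$, some $y\in Q'\setminus z^\perp$ is not ovoidal. This point is collinear with one of the $p$ ovoidal points of the line $ze'_i$, each of which has only $2(p+1)$ neighbours that are not ovoidal. Also $y$ determines $Q'=Q(z,y)$. Thus, for fixed $1,2,i$, we have $\Delta=0$ for all but finitely many $j$.

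By Ramsey's theorem, $b$ is constant on the pairs from an infinite subset of $\Omega$. On this subset $\Delta=-3X^2$, so $p=3$. Then $\Delta=0$ means $X=Y=Z$, which gives $b_{1i}b_{2i}=b_{1j}b_{2j}$. It follows that $\varepsilon(e'_i)$ does not depend on $i$.

So, for any quad $Q$ and any $c\in Q$, two quads which meet $Q$ only in $c$ and share a line have the same value $\varepsilon(B)$. Any two quads meeting $Q$ only in $c$ are joined by a chain of such steps. Hence $\varepsilon(x)$ is determined by any one point of $O_x$. Any two non-collinear points of $Q$ lie in some $O_x$, so $\varepsilon$ is constant on the ovoidal points. Then there are no fans and $t=2p+1$, a contradiction.
\end{proof}

\begin{lemma}\label{eps}
$E\varepsilon=0$.
\end{lemma}

\begin{proof}[\bf Proof]
For $c\in Q$ put $\eta(c)=\sum_{B\cap Q=\{c\}}\varepsilon(B)$, and extend functions on $Q$ by zero. In terms of characteristic functions,
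\[
(p+1)\varepsilon=\sum_{c\in Q}\ \sum_{B\cap Q=\{c\}}\varepsilon(B)\,1_{B\setminus c^\perp}.
\]
As $B$ is a grid, $1_{B\setminus c^\perp}-1_c$ is a linear combination of characteristic functions of lines. These are killed by $E$, so $(p+1)E\varepsilon=E\eta$. Directly from the definition of $E$,
\[
(E\varepsilon)(c)=(1+p^{-1})\eta(c)-p^{-3}\sum_x\varepsilon(x)\qquad(c\in Q).
\]
So $\eta_0=(1+p^{-1})^{-1}(E\varepsilon)|_Q$ differs from $\eta$ by a multiple of $1_Q$, and $(p+1)E\varepsilon=E\eta_0$. Since $\eta_0$ has sum zero on the lines of $Q$, we have $E\eta_0=(1+p^{-1})^2\eta_0$ on $Q$. Therefore $(p+1)\eta_0=(1+p^{-1})\eta_0$. Hence $\eta_0=0$ and $E\varepsilon=0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{grids}]
Let $A$ and $A_2$ be the matrices of the distances 1 and 2, and let $J$ be the all-one matrix. We have $A^2=p(t+1)I+(p-1)A+2A_2$, and so
\[
\frac2{p+1}(p^3E+J)=g(A),\qquad g(\theta)=(\theta-p+1)(\theta-2p+2)-p(t-1).
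\]
Let $m$ be the rank of $E$, and let $W=\ker E\cap\ker J$. Then $g(A)=0$ on $W$, while $A$ acts as $-(t+1)$ on the image of $E$ and as $p(t+1)$ on the constants. If $g$ were irreducible over $\mathbb Q$, the trace of $A$ on $W$ would be $\frac32(p-1)\dim W\geq p(|P|-m-1)$. As $A$ has trace zero, this would give $m(t+1)>p(|P|-m)$, that is, $\gamma<1+(t+1)/p$. This is false.

So the roots of $g$ are integers. One of them is congruent to $-2$ modulo $p$; write it as $2p-2+ph$. Then $t-1=h(ph+p-1)$, and $\Lambda=A+(t+1)I$ satisfies $(\Lambda-\lambda_1)(\Lambda-\lambda_2)=0$ on $W$, where
\[
\lambda_1=p\big((h+1)^2+1\big)-h,\qquad\lambda_2=p(h^2+1)-h+1 .
\]
We know that $t\geq2p+1$, and $h(ph+p-1)=2p$ has no integer solution. So all ovoidal points lie on the same positive number of fans. Hence $\sum\varepsilon(x)=0$, and $\varepsilon\in W$ by Lemma \ref{eps}.

The value $(\Lambda\varepsilon)(x)$ is obtained by adding the sums of $\varepsilon$ on the lines through $x$. It is always divisible by $p$, and it equals $2p(p+1)\varepsilon(x)$ if $x$ is ovoidal. The first fact shows that $p$ divides $\lambda_1\lambda_2$, so $h\equiv0$ or $1\pmod p$. The second, on taking the inner product with $\varepsilon$, shows that
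\begin{equation}\label{between}
\min(\lambda_1,\lambda_2)\leq2p(p+1)\leq\max(\lambda_1,\lambda_2).
\end{equation}

The values $h=0,1$ give $t\leq2p$. If $h\geq p$, then $\lambda_1>\lambda_2\geq p^3+1$, contrary to \eqref{between}. So $h\leq1-p$. Then $\lambda_1<\lambda_2$, and \eqref{between} gives $(h+1)^2\leq2p$. This leaves $(p,h)=(3,-2)$, $(3,-3)$ and $(5,-4)$. In the first case $\lambda_2=18$, contrary to \eqref{between}. In the other two, $(t,D)=(22,306)$ and $(65,2430)$. These contradict Lemma \ref{count}$(iv)$, because $306\nmid216\cdot76$ and $2430\nmid3000\cdot351$.
\end{proof}

\subsection{The near hexagon $(v)$}\label{glued}

Call a quad \emph{thick} if it is not a grid. By Propositions \ref{q4} and \ref{grids}, we may assume that thick quads exist, that they are all big, and that some grid is not big. By \eqref{even}, $t$ is finite. By Lemma \ref{count} and \eqref{k}, every point lies on a thick quad, and $\delta_Q>0$ for every grid $Q$. After the first lemma below, the argument follows the pattern of De Bruyn's analysis of glued near hexagons \cite{D1}.

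\begin{lemma}
Every point $x$ lies on exactly two thick quads. They meet in a line, and together they contain all lines through $x$.
\end{lemma}

\begin{proof}[\bf Proof]
First let $x$ lie on a grid $G$. Some quad $G'$ meets $G$ only in $x$, and it is a grid. A thick quad $Q$ on $x$ contains one line through $x$ of each of $G$ and $G'$. The quad $Q'$ containing the other two lines meets $Q$ in a third line, so it is thick. Suppose that a line $e$ through $x$ lies in neither $Q$ nor $Q'$. Join $e$ to the lines of $Q$ through $x$ other than $Q\cap Q'$. This gives at least three quads. They all meet $Q'$ in a further line, so they are thick. Each must then contain one of the two lines of $G$ through $x$, which is impossible. This proves the lemma for $x$.

Now let $y\sim x$. Either the line $xy$ lies in a grid, or it lies only in $Q$ and $Q'$. In the latter case every quad on $y$ not containing $x$ is a grid. By connectedness, every point lies on a grid.
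\end{proof}

The lines lying in two thick quads thus form a spread $\Sigma$ of $S$. Let $Q$ be thick and $x\notin Q$. A quad on $x$ meets $Q$ exactly when it contains the foot $c$ of $x$. The line $xc$ is not in $\Sigma$, so just one thick quad on $x$ meets $Q$. It follows that the thick quads fall into two families $\mathcal F_1,\mathcal F_2$, each partitioning $P$, and that members of different families meet in a line of $\Sigma$. The projections between members of one family are isomorphisms, and they keep each point in its member of the other family.

Fix $Q_i\in\mathcal F_i$ and put $l=Q_1\cap Q_2$. Let $G_i$ be the group of automorphisms of $Q_i$ obtained by composing projections along closed paths in $\mathcal F_i$. It is generated by the paths of length three, and it fixes every line of $\Sigma$ in $Q_i$. On $l$, the group $G_1$ acts through compositions of projections between lines of $\Sigma$ in $Q_2$, and symmetrically for $G_2$.

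\begin{lemma}\label{herm}
The spaces $\sn{Q_1}$ and $\sn{Q_2}$ are $3$-dimensional Hermitian spaces over $F$, with the same scalar multiplication on $\sn l$. The points of $Q_i$ are given by the isotropic vectors, its lines in $\Sigma$ are the isotropic $1$-dimensional $F$-subspaces, and $G_i$ is the group $F^*/\F_p^*$ of scalars.
\end{lemma}

\begin{proof}[\bf Proof]
Let $x\neq x'$ be points of $l$, and take $y\sim x$ in $Q_2\setminus l$. The points $y$ and $x'$ have at least two common neighbours besides $x$. For one of them, $y'$, the path $x,y,y',x'$ uses no line of $\Sigma$. So $G_1$ is transitive on $l$, and likewise $G_2$. An automorphism of $Q_1$ fixing its lines in $\Sigma$ commutes with the projections between these lines. Hence it is determined by its action on $l$, where it commutes with $G_2$. Thus $G_1$ and $G_2$ act regularly on $l$, and a non-identity element $g\in G_1$ fixes no point of $Q_1$.

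As $Q_1$ is a thick quadric over a prime field, $g$ is induced by a linear map. This map has an irreducible characteristic polynomial on each line of $\Sigma$ in $Q_1$. So $\sn{Q_1}$ is the direct sum of the kernels belonging to the distinct polynomials, and each point lies in one summand. Collinear points lie in the same summand, since their sum is a point. So there is only one summand. The map therefore makes $\sn{Q_1}$ an $F$-space in which the lines of $\Sigma$ have dimension one. In particular $Q_1\cong Q(5,p)$.

Write the quadratic form as $h(v,v)+\Tr q(v)$, with $h$ Hermitian and $q$ a quadratic form over $F$. If it vanishes on $Fv$, then $h(v,v)=q(v)=0$. So $q$ vanishes at $p^3+1>2p^2+1$ points of $PG(2,p^2)$, and $q=0$.

The scalars are now automorphisms of $Q_1$, and they induce a regular cyclic group on $l$. This group commutes with $G_2$, so it equals $G_2|_l$. In the same way the scalars of $Q_2$ induce $G_1|_l$. These two regular abelian groups commute, so they are equal. The two scalar multiplications therefore give the same subfield of $\operatorname{End}\sn l$, and we identify them accordingly.
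\end{proof}

Identify each $\sn{Q_i}$ with $(F^3,h)$, and let a fixed non-zero vector of $\sn l$ correspond to $a_0$ and $b_0$ respectively. The maps $a\mapsto a\otimes b_0$ and $b\mapsto a_0\otimes b$ agree on $l$. They identify $Q_1\cup Q_2$, together with its lines in $\Sigma$, with the corresponding configuration in $(v)$.

This configuration determines $S$. Indeed, send $x\in P$ to the pair $(x_1,x_2)$ of its nearest points in $Q_1$ and $Q_2$. The member of $\mathcal F_2$ on $x_1$ and the member of $\mathcal F_1$ on $x_2$ meet in a line, and $x$ is the point of this line nearest to $x_1$. We obtain a bijection from $P$ to the set of pairs whose entries have the same nearest point on $l$. Two points $x,y$ are collinear exactly when, for $\{i,j\}=\{1,2\}$ in some order, $x_i\sim y_i$ and $x_j,y_j$ lie on one line of $\Sigma$. The same description applies to $(v)$. So $S$ is isomorphic to $(v)$, and Theorem \ref{class} is proved. \qed

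\section{Proof of Theorem \ref{main}}

We begin with a standard fact about the natural embeddings. Its proof uses Ronan's construction of the universal cover of an embedding \cite{R}.

\begin{lemma}\label{hull}
Let $S$ be $(iv)$, $(vi)$ or $(viii)$, embedded in $V(S)$. Let $\varphi:P\to PG(U)$ be a map whose restriction to each quad $Q$ is induced by an injective linear map $\sn Q\to U$. Then $\varphi$ is induced by a linear map $V(S)\to U$.
\end{lemma}

\begin{proof}[\bf Proof]
On a line or a quad, the linear map is unique up to a scalar. So a choice of it at one point can be continued along any path, and it returns to itself along a closed path inside a quad. As all quads are big, any two shortest paths with the same ends are related by changes inside quads. Also, two collinear points equidistant from a base point have a nearer point on their line. Hence the continuation does not depend on the path.

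We obtain a linear map $\tilde V\to U$, where $\tilde V$ is the direct sum of the spaces $\sn x$, $x\in P$, modulo the linear relations holding within lines. The space $\tilde V$ maps onto $V(S)$, and this map is an isomorphism because $S$ is generated by $\dim V(S)$ points.
\end{proof}

Let $(R,\psi)$ be a non-abelian representation of a dense near hexagon $S$ of order $p$. Once $R$ is known to have class 2, we regard it as a vector space (Subsection \ref{baer}) and write $U$ for the span of the $R_x$. Then $R=U+R'$, the space $R'$ is spanned by the commutators of elements of $U$, and $\dim U$ is at most the size of any generating set of $S$.

\subsection{The near hexagons $(i)$ to $(vi)$}

Suppose that no quad is isomorphic to $W(p)$. By Propositions \ref{gq} and \ref{symp}, $R'$ is central of order $p$, the representation is faithful, and $S$ has a symplectic embedding in $V=R/Z(R)$. By Theorem \ref{class}, $S$ is one of $(i)$ to $(vi)$. Each of these does have a non-abelian representation, by Subsection \ref{baer}.

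Put $d=\dim V(S)$. It suffices to show that $S$ is generated by $d$ points and that $\dim V\geq d$. For then $|R|\leq p^{1+d}$ and $|R/Z(R)|\geq p^d$, so that $Z(R)=R'$ and $R\cong p_+^{1+d}$. If $Q,Q'$ are disjoint isomorphic big quads, the map $\rho$ of $Q$ kills $\sn Q$ and maps $\sn{Q'}$ isomorphically onto $\sn Q$, inducing the projection.

If $S=Q\times\LL$, then $S$ is generated by two copies of $Q$, hence by $d$ points. By the last remark their spans in $V$ meet trivially, so $\dim V\geq d$.

If $S$ is $(iv)$ or $(vi)$, it is generated by $d$ points, and Lemma \ref{hull} gives a linear map $\varphi:V(S)\to V$. Let $f_0$ be the form on $V(S)$. For $x\in P$, the functionals $f(\varphi x,\varphi(\cdot))$ and $f_0(x,\cdot)$ have the same kernel, by Theorem \ref{basic}$(iii)$. So $\ker\varphi$ lies in the radical of $f_0$, which is zero.

Let $S$ be $(v)$, with the notation of Subsection \ref{glued}. As $G_1$ is cyclic of order $p+1>2$, there are $B_0=Q_1,B_1,B_2\in\mathcal F_1$ such that $g=\pi_{02}\pi_{21}\pi_{10}$ satisfies $g^2\neq1$. Here $\pi_{ij}:B_j\to B_i$ is the projection. For $B\in\mathcal F_2$, the three lines $B\cap B_i$ do not lie in a grid, since $g$ fixes no point. They are thus independent over $F$, and they generate $B$. So $B_0,B_1,B_2$ generate $S$, and $18$ points suffice.

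Suppose that $v_0+v_1+v_2=0$ in $V$, with $v_i\in\sn{B_i}$ not all zero. Apply the maps $\rho$ of the three quads. We find that all $v_i$ are non-zero, and that $\pi_{ij}\sn{v_j}=\pi_{ik}\sn{v_k}$ for $\{i,j,k\}=\{0,1,2\}$, where the projections are extended to the projective spaces. These equations give $g\sn{v_0}=g^{-1}\sn{v_0}$. But by Lemma \ref{herm}, $g^2$ is multiplication by an element of $F\setminus\F_p$, and so fixes no projective point. Hence $\dim V\geq18$.

\subsection{Near hexagons with a quad $W(p)$}

Suppose now that some quad $Q$ is isomorphic to $W(p)$. All such quads are big. Let $x\notin Q$ have foot $c$. A quad on $x$ not containing $c$ is disjoint from $Q$. By Lemma \ref{quads}$(iv)$ and Section 3, it is isomorphic to $W(p)$, and so is big. Hence any two quads on $x$ share a line. Replacing $Q$ by a quad disjoint from it, we get the same conclusion for $x\in Q$. So all quads are big.

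The lines and quads on a point of $Q$ form a projective plane or a near-pencil, with a block of size $p+1>2$. So $t$ is finite. By Subsection \ref{eight}, $S$ is $(vii)$ or $(viii)$.

\subsubsection{The near hexagon $(vii)$}

Write the points as $(x,u)$ with $x\in W(p)$ and $u\in\LL$, and let $f_0$ be the form on $\F_p^4$ defining $W(p)$. By Proposition \ref{gq} for the grids, $R_{(x,u)}$ and $R_{(y,v)}$ commute whenever $y\in x^\perp$. Apply Lemma \ref{comm} to $W(p)$, with $A_x=R_{(x,u)}$ and $B_x=R_{(x,v)}$. It shows that all commutators of generators are central. So $R$ has class 2 and exponent $p$.

By Lemma \ref{linear}, the copy $W(p)\times\{u\}$ spans a space $U_u$, and $\psi$ is induced on it by an isomorphism $x\mapsto x_u$ from $\F_p^4$. A non-zero functional on $R'$ gives a non-zero alternating form $f$ on $U$. As $f(x_u,y_v)$ vanishes whenever $f_0(x,y)$ does, we have $f(x_u,y_v)=m_{uv}f_0(x,y)$ for constants $m_{uv}=m_{vu}$. Choose $v,w,x,y$ with $f(x_v,y_w)\neq0$. The functional $f(\cdot,y_w)$ vanishes at some point $(x,u)$ of the line $\{x\}\times\LL$. So $m_{uw}=0\neq m_{vw}$, whence $U_u\cap U_v=0$.

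Two copies of $W(p)$ generate $S$, so $U=U_u\oplus U_v$ has dimension 8. The spaces $\sn{x_u,x_v}$ for distinct points $x$ meet trivially, so $\psi$ is faithful. Any functional on $R'$ is determined by its three constants $m_{uu},m_{uv},m_{vv}$. Thus $|R'|\leq p^3$ and $p^8\leq|R|\leq p^{11}$.

\subsubsection{The near hexagon $(viii)$}

We embed $S$ in $V(S)$. For a quad $Q$ let $R_Q$ be the group generated by the $R_x$, $x\in Q$. By Proposition \ref{gq} and Lemma \ref{linear}, $\psi|_Q$ is induced by a linear injection $\sn Q\to R_Q$. Fix a point $c$, and scale these maps, for the quads on $c$, so that they agree at $c$. They then agree on their common lines. So they define a single map $\iota$ on the vectors representing points of $c^\perp$. Any two such vectors $u,v$ lie in a plane $c^\perp\cap Q$, and $\iota(u)\iota(v)\iota(u)=\iota(2u+v)$.

Let $x\notin Q$ have foot $c$, and let $u,v\in Q\cap c^\perp$ be non-collinear. Then
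\[
\iota(u)\iota(v)\iota(x)\iota(v)\iota(u)=\iota(2u+2v+x)=\iota(v)\iota(u)\iota(x)\iota(u)\iota(v).
\]
The element $[\iota(u),\iota(v)]$ generates $R_Q'$ and is central in $R_Q$. The equation says that it commutes with $\iota(x)$. Hence the groups $R'_Q$ generate a central subgroup $Z$ of $R$. If $R/Z$ were non-abelian, Proposition \ref{symp} would give a symplectic embedding of $S$, contrary to Lemma \ref{b}$(ii)$. So $R'=Z$, and $R$ has class 2 and exponent $p$.

Let $Q_1,Q_2,Q_3$ be distinct quads on a line $cu$. A quad on $c$ not containing $u$ meets them in coplanar lines $cv_1,cv_2,cv_3$. Since $R'_{Q_i}$ is generated by $[\iota(u),\iota(v_i)]$, we get $R'_{Q_3}\leq R'_{Q_1}R'_{Q_2}$. The quads and lines of $S$ are the points and lines of the polar space $Q(6,p)$, which is generated by 7 points. So $|R'|\leq p^7$.

The spin module $V(S)$ has a non-degenerate symmetric form, and the vectors $a$ of the 7-dimensional orthogonal space act on it by skew-adjoint Clifford multiplication. If $a$ is non-singular, it acts invertibly. If $a\neq0$ is singular, its kernel is the totally singular 4-space whose points form the quad corresponding to $a$. The forms $f_a(u,v)=(au,v)$ make up a 7-dimensional space of alternating forms. They vanish on all lines of $S$. Indeed, each line lies in a quad $\ker a'$ with $a'$ perpendicular to $a$, and $a$ preserves $\ker a'$. The bound $|R'|\leq p^7$, applied to the groups $G(\mathcal A)$, shows that no other alternating form vanishes on all lines.

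By Lemma \ref{hull}, $\psi$ is induced by a linear map from $V(S)$ onto $U$. A non-zero functional on $R'$ gives a form $f_a\neq0$ whose radical contains the kernel of this map. Every non-zero vector of the radical represents a point of $S$, and no point is mapped to zero. So the kernel is trivial. Therefore $\psi$ is faithful and $p^8\leq|R|\leq p^{15}$.

\subsubsection{All the orders occur}

For $(vii)$ let $\mathcal A_0$ consist of the tensor products of $f_0$ with the symmetric forms on $\F_p^2$. For $(viii)$ let it consist of the $f_a$. Its dimension is 3 or 7 respectively, and its members vanish on all lines. The groups $G(\mathcal A)$ with $0\neq\mathcal A\subseteq\mathcal A_0$ give all the values $\beta\geq9$ in part $(c)$.

In both cases $\mathcal A_0$ contains a non-zero degenerate form $f$. Take a non-zero vector $v$ in its radical and a non-zero $z\in\sn f^*$. Then $(v,z)$ is central in $G(\sn f)$. The quotient by the subgroup it generates is non-abelian of order $p^8$, and $V(S)$ maps injectively into it. It is therefore a representation group of $S$ with $\beta=8$. This completes the proof of Theorem \ref{main}. \qed

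\end{document}
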